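\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\wG}{\widetilde G}
\newcommand{\wT}{\widetilde T}
\newcommand{\wV}{\widetilde V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
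\newcommand{\cF}{\mathcal F}
\newcommand{\bU}{\mathbf U}
\newcommand{\bM}{\mathbf M}
\newcommand{\n}{\mathfrak n}

\title[Characteristic images in every rank]{The Chow Characteristic Images of Spin and Special Clifford Groups in Every Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be the split spin group $\Spin(n)$ or the split special Clifford
group $\Gamma^+(n)$. For every $n$, we determine the image of the Chow
ring of $BG$ in the integral Weyl invariants, that is, the Chow ring
modulo torsion, over any field of characteristic different from $2$. An
invariant lies in the image if and only if it lifts to a Weyl invariant
for the universal formal group law. Over an arbitrary field, we describe
the image modulo two by explicit divisibility conditions on partial
derivatives. This image is a free module over a polynomial ring of Chern
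classes, and we find the degrees of a basis. For $\Spin(2m)$ with
$m\ge5$ odd, its first nonsquare element has degree $2^{m-3}+1$.
\end{abstract}

\maketitle

\section{Introduction}
Let $G=\Spin(n)$ and $\wG=\Gamma^+(n)$ be the split spin and special
Clifford groups over a field $k$. Fix split maximal tori $T\subset\wT$,
with common Weyl group $W$. We study the characteristic homomorphisms
\[
  \Phi_n:\CH(BG)\longrightarrow\CH(BT)^W,
  \qquad
  \widetilde\Phi_n:\CH(B\wG)\longrightarrow\CH(B\wT)^W
\]
on the Chow rings defined by Totaro \cite{TotaroChow}. Their kernels and
cokernels are killed by the torsion index, which is a power of $2$
\cite[Theorems~0.1 and 1.3(1)]{TotaroTorsion}. Their images are
therefore the Chow rings of $BG$ and $B\wG$ modulo torsion.

Put $m=\lfloor n/2\rfloor$. In standard coordinates,
$\CH(B\wT)=\Z[z,x_1,\ldots,x_m]$. Let $c_j$ be the elementary symmetric
polynomials in the $x_i$. Then $\CH(BT)$ is the quotient by $2z-c_1$.
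Call a subset $I\subset\{1,\ldots,m\}$ \emph{admissible} if $n$ is odd or
$|I|$ is even, and put $x_I=\sum_{i\in I}x_i$. The group $W$ is generated
by the permutations of the $x_i$ and the elements $\sigma_I$, for
admissible $I$, that change the signs of the $x_i$ with $i\in I$ and send
$z$ to $z-x_I$. Since $BG\to B\wG$ is a $\mathbb G_m$-torsor,
$\CH(B\wG)\to\CH(BG)$ is surjective. Hence
\begin{equation}\label{eq:restriction}
  \im\Phi_n=\bigl(\im\widetilde\Phi_n\bigr)\big|_{T}.
\end{equation}

Generators of $\CH(BT)^W$ were found by Benson and Wood
\cite{BensonWood}, and Karpenko excluded several of them from $\im\Phi_n$
\cite{KarpenkoClassifying,KarpenkoEnvelopes}. Baek settled the remaining
ones, the recursively defined invariants $q_i$: for $n\ge7$, the
generator $q_i$ is in the image only for $(n,i)=(10,3)$
\cite[Theorem~1.1]{BaekInvariants}. The same paper treats the recursive
generators for $\wG$. Such results do not determine the image, because a
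polynomial in excluded generators may well belong to it. The whole image
has been computed in small rank. Karpenko found the reduction of
$\im\Phi_n$ modulo two for $n=7,8,9,11,12,13$, which gives $\im\Phi_n$
itself for those $n$ that are at most $12$
\cite[Theorem~1.1]{KarpenkoModuloTorsion}, and he treated $\Gamma^+(12)$
in \cite{KarpenkoSpecialClifford}. Baek computed $\im\Phi_{10}$
\cite{BaekSpinTen}.

We determine both images for every $n$. Let $\Omega(BT)$ be the ring of
graded power series, over the Lazard ring $\mathbb L$, in the first Chern
classes of a basis of characters of $T$. The group $W$ acts on it by
means of the universal formal group law, so $\Omega(BT)^W$ depends only
on the root datum. The augmentation $\mathbb L\to\Z$ gives a map
$\Omega(BT)\to\CH(BT)$.

\begin{theorem}\label{thm:integral}
Let $n\ge3$ and $\operatorname{char}k\ne2$. Then
\[
  \im\Phi_n=\im\bigl(\Omega(BT)^W\to\CH(BT)\bigr),
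  \qquad
  \im\widetilde\Phi_n=\im\bigl(\Omega(B\wT)^W\to\CH(B\wT)\bigr).
\]
\end{theorem}

In each degree, the computation of these images reduces to a finite
system of linear congruences; see Proposition~\ref{prop:finite} and
\eqref{eq:restriction}. In characteristic $2$ we prove the inclusions
$\supset$ of Theorem~\ref{thm:integral}, but we obtain the opposite
inclusions only modulo two.

Modulo two, the answer has a closed form over every field. Write
$\Ch=\CH/2$ and $\partial_i=\partial/\partial x_i$, and set
\[
  R=\F[c_1,\ldots,c_m],\qquad
  R^{(2)}=\F[c_1^2,\ldots,c_m^2],\qquad
  \theta=\prod_{I\text{ admissible}}(z+x_I).
\]
Thus $\theta$ is the top Chern class of a spin or half-spin
representation. Let $U_n$ be the ring of all $f\in R$ such that
\begin{equation}\label{eq:condition}
  x_I\ \text{ divides }\ (\partial_i+\partial_j)f
  \qquad\text{for all admissible $I$ and all }i,j\in I.
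\end{equation}

\begin{theorem}\label{thm:modtwo}
Let $n\ge2$ and let $k$ be any field. The image of
$\CH(B\wG)\to\Ch(B\wT)$ is $U_n[\theta]$. The ring $U_n$ is a free graded
$R^{(2)}$-module of rank $2^m$. The generating polynomial $\beta_n(t)$ of
the degrees of a basis is given by
\[
  \beta_{2m+1}(t)=\sum_{r=0}^m\ \sum_{0\le a_1\le\cdots\le a_{m-r}\le r}
  t^{\,2^m-2^r-\sum_i(2^{a_i}-1)},
\]
by $\beta_2(t)=1+t$, and by
$\beta_{2m}(t)=\beta_{2m-1}(t)+t^{2^{m-2}+1}\beta_{2m-2}(t)$ for $m\ge2$.
\end{theorem}

The operators $\partial_i+\partial_j$ kill $c_1$, so
\eqref{eq:condition} also makes sense in $\Ch(BT)=\Ch(B\wT)/(c_1)$.

\begin{corollary}\label{cor:spin}
Let $n\ge7$ and let $k$ be any field.
\begin{enumerate}
\item[(i)] If $n\equiv2\pmod4$, the image of $\CH(BG)\to\Ch(BT)$ is
$\overline U_n[\theta]$, where $\overline U_n$ consists of the elements of
$\F[c_2,\ldots,c_m]$ satisfying \eqref{eq:condition}. The ring
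$\overline U_n$ is free over $\F[c_2^2,\ldots,c_m^2]$, with degrees given
by $\beta_n(t)/(1+t)$. The least degree of a nonsquare in the image is
$2^{m-3}+1$.
\item[(ii)] Otherwise, the image is $\F[c_2^2,\ldots,c_m^2,\theta]$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:restriction}, we have to reduce $U_n[\theta]$ modulo $c_1$.
In case (i), $m$ is odd, so the elements $x_i+c_1$ have sum zero. The
substitution $x_i\mapsto x_i+c_1$ identifies $\F[x_1,\ldots,x_m]$ with a
polynomial ring in $c_1$ over $\F[x_1,\ldots,x_m]/(c_1)$. It respects
permutations, the operators $\partial_i+\partial_j$, and the $x_I$ for
even $|I|$. Hence $U_n\simeq\overline U_n[c_1]$, which gives the first
two assertions. For the third, the formulas of Theorem~\ref{thm:modtwo}
show that $\beta_n(t)=1+t+t^{2^{m-3}+1}+(\text{higher terms})$.

In case (ii), the set $\{1,\ldots,m\}$ is admissible. So the restriction
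of any $f\in U_n$ to the hyperplane $c_1=0$ has zero differential. It is
thus the square of a symmetric function on that hyperplane, and for
$m\ge3$ these functions form the ring $\F[c_2,\ldots,c_m]$; see
\cite[\S3]{KarpenkoModuloTorsion}.
\end{proof}

For $n=10$, condition \eqref{eq:condition} says that $f$ is a square
modulo $c_5$. This recovers the result of \cite{BaekSpinTen} and accounts
for the exception in \cite{BaekInvariants}, since $q_3$ reduces to
$c_3c_5$. For $n=14$, the first nonsquare has degree $17$, whereas the
classes obtained in \cite{BaekSpinTen} from the cone over the spinor
variety begin in degree $42$.

With rational coefficients, the algebraic cobordism of a classifying space
is the ring of Weyl invariants \cite{Krishna}. The integral restriction
map in cobordism was considered by Yagita \cite{Yagita}. The main
difficulty in our theorems is to produce enough algebraic classes. We find
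them on the preimage in $\wG$ of the group of diagonal sign changes, whose
cohomology goes back to Quillen \cite{Quillen} and Harada--Kono
\cite{HaradaKono}. This subgroup has a large group of outer automorphisms.
The annihilator of each obstruction we meet is stable under the divided
differences of a finite symplectic group, and we show that this forces it
to be the unit ideal.

Section~2 states a graded form of both theorems, and Section~3 proves the
constraints on the image. Sections~4 and~5 construct the algebraic
classes. Section~6 proves the graded theorem, and Section~7 deduces
Theorems~\ref{thm:integral} and~\ref{thm:modtwo}.

\section{Preliminaries}
Until Section~7, the base field is $\Q$. We use equivariant algebraic
cobordism $\Omega$ as developed in \cite{Krishna}. It has pull-backs,
projective push-forwards, Chern classes, homotopy invariance and the
projective bundle formula. It maps onto the equivariant Chow ring, and
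restriction to an invariant open subset is surjective.

For linear forms $\lambda_0,\ldots,\lambda_r$ over $\F$, the \emph{Moore
determinant} $\det(\lambda_j^{2^i})_{0\le i,j\le r}$ is the product of
their $2^{r+1}-1$ nontrivial linear combinations. The polynomials in
$\F[z,x_1,\ldots,x_m]$ invariant under $z\mapsto z+x_I$ for all admissible
$I$ form the ring $\F[x_1,\ldots,x_m][\theta]$, as division by $\theta$
shows. In particular, $\Ch(B\wT)^W=R[\theta]$.

Fix $N\ge0$. Let $\cF$ be the formal group law over
$\Z_2[v_1,\ldots,v_N]$ obtained from the universal $2$-typical law by
killing the Araki generators $v_i$ with $i>N$
\cite[Appendix~A2]{Ravenel}. Here $\deg v_i=1-2^i$. The compact ring
\[
  \cP=\Z_2[[v_1,\ldots,v_N,z,x_1,\ldots,x_m]]
\]
is the product of its homogeneous components. The group $W$ acts on it by
means of $\cF$, and there is an equivariant map $\Omega(B\wT)\to\cP$. Let
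$\cM_n\subset\cP^W$ be the closure of the image of $\Omega(B\wG)$. It is a
$\Z_2[v_1,\ldots,v_N]$-algebra. Setting $v_1=\cdots=v_N=0$ maps it, in
each degree, onto $\im\widetilde\Phi_n\otimes\Z_2$.

Let $\n=(2,v_1,\ldots,v_N)\subset\cP$ and $\Lambda_r=\F[v_0,\ldots,v_r]$.
The degree of a form in the variables $v_i$ is called its \emph{weight}
and is indicated by a superscript. A homogeneous $F\in\n^s$ has a class
\[
  [F]_s\in\F[z,x_1,\ldots,x_m]\otimes\Lambda_N^s
\]
modulo $\n^{s+1}$, where $v_0$ is the class of $2$. Let $\gr\cM_n$ be the
span of all such classes with $F\in\cM_n$. Its part of weight zero is the
image of $\CH(B\wG)\to\Ch(B\wT)$.

When working over $\Lambda_r$, we put
\[
  \phi(y)=\sum_{j=0}^r v_jy^{2^j},
  \qquad
  \delta_i=\phi(x_i)\partial_i,
  \qquad
  \delta_I=\sum_{i\in I}\delta_i.
\]
The law $\cF$ is additive modulo $\n$. Let $\bar y$ be the formal inverse
of $y$. Since $[2](y)=y-_{\cF}\bar y$, the quotient $[2](y)/(y-\bar y)$ is
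a unit congruent to $1$ modulo $\n$, and
\begin{equation}\label{eq:two-series}
  \bigl[\,y-\bar y\,\bigr]_1=\bigl[\,[2](y)\,\bigr]_1=\phi(y).
\end{equation}
Define
\[
  \bU_{n,r}=\{f\in R\otimes\Lambda_r:\
  x_I\text{ divides }\delta_If\text{ for every admissible }I\}.
\]
For $f\in R$ and $i_0\in I$, one has
$\delta_If\equiv\sum_{i\in I\setminus\{i_0\}}
\phi(x_i)(\partial_i+\partial_{i_0})f$ modulo $x_I$. The $x_i$ in this sum
remain independent modulo $x_I$, so their Moore determinant is nonzero.
Thus
\begin{equation}\label{eq:weight-zero}
  \bU_{n,r}^0=U_n\qquad(r\ge m).
\end{equation}

Both main theorems will follow from the next statement.

\begin{theorem}\label{thm:graded}
If $n\ge2$ and $N\ge m$, then $\gr\cM_n=\bU_{n,N}[\theta]$.
\end{theorem}

\section{Constraints on leading forms}
We begin with the inclusion $\subset$ of Theorem~\ref{thm:graded}, which
holds for every $N\ge0$.

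\begin{lemma}\label{lem:constraint}
Let $F\in\n^s$ be homogeneous and $W$-invariant modulo $\n^{s+2}$. Then
$[F]_s\in\bU_{n,N}[\theta]$. If $f=[F]_s$ does not involve $z$, then
$g=[F-F|_{z=0}]_{s+1}$ satisfies
\[
  g(z+x_I)+g(z)=\delta_If\qquad\text{for all admissible }I.
\]
\end{lemma}

\begin{proof}
The class $[F]_s$ is invariant, so it equals $\sum_af_a\theta^a$ with
$f_a\in R\otimes\Lambda_N^s$. Let $\Theta\in\cP^W$ be the top Chern class
lifting $\theta$. Write $F=\sum_aF_a\Theta^a+F'$, where $F_a\in\n^s$ lifts
$f_a$ and does not involve $z$, and $F'\in\n^{s+1}$. In the situation of
the second assertion, take $F_0=F|_{z=0}$ and $F_a=0$ for $a>0$. Put
$g=[F']_{s+1}$. Taylor's formula and \eqref{eq:two-series} give
$[\sigma_IF_a-F_a]_{s+1}=\delta_If_a$. The invariance of $F$ therefore
yields
\[
  g(z+x_I)+g(z)=\sum_a(\delta_If_a)\theta^a.
\]
The left side vanishes modulo $x_I$. Since $\theta$ is monic of positive
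degree in $z$, so does each $\delta_If_a$.
\end{proof}

Suppose that $n=2m+1$. Inverting a Moore matrix, define derivations
$\nabla_0,\ldots,\nabla_{m-1}$ of $\F(x_1,\ldots,x_m)\otimes\Lambda_r$ by
\begin{equation}\label{eq:nabla}
  \delta_i=\sum_{j=0}^{m-1}x_i^{2^j}\nabla_j\qquad(1\le i\le m),
\end{equation}
and put $\nabla_j=0$ for $j\ge m$. The derivation $\nabla_j$ raises weight
by one and lowers degree by $2^j$. It commutes with permutations and with
the substitution $v_r=0$. An element $f\in R\otimes\Lambda_r$ lies in
$\bU_{n,r}$ if and only if all $\nabla_jf$ are polynomials. One direction
follows from $\delta_I=\sum_jx_I^{2^j}\nabla_j$. For the other, apply
Cramer's rule. The denominator is $\prod_{I\ne\varnothing}x_I$, and in each
numerator the rows indexed by $I$ have sum zero modulo $x_I$.

For $r\le m$, with the convention $v_j=0$ for $j>r$, we have
\begin{equation}\label{eq:nabla-relations}
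  \nabla_j\nabla_l=\nabla_l\nabla_j,
  \qquad
  \nabla_j^2=v_0\nabla_{j+1}+v_{j+1}\nabla_0
  \qquad(0\le j,l<m).
\end{equation}
Indeed, the $\delta_i$ commute and $\delta_i^2=v_0\delta_i$. By
\eqref{eq:nabla}, the product $\delta_i\delta_{i'}$ equals
$\sum_{j,l}x_i^{2^j}x_{i'}^{2^l}\nabla_j\nabla_l$, with the additional term
$\phi(x_i)\nabla_0$ if $i=i'$. Invertibility of the Moore matrix gives the
first relation. The case $i=i'$ then reads
$\sum_jx_i^{2^{j+1}}(\nabla_j^2+v_0\nabla_{j+1}+v_{j+1}\nabla_0)=0$, which
gives the second.

The next lemma uses multiplication by a central subgroup, a familiar device
in group cohomology \cite{BrotoHenn}. Its first part holds for all $n$.

\begin{lemma}\label{lem:translation}
Put $\bM=\gr\cM_n\cap\bU_{n,N}$. Then $\bM$ is an
$R^{(2)}\otimes\Lambda_N$-algebra and $\gr\cM_n=\bM[\theta]$. If $n$ is
odd, then $\nabla_j\bM\subset\bM$ for all $j$.
\end{lemma}

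\begin{proof}
The $c_j^2$ and $\theta$ are Chern classes of representations, so they lie
in $\gr\cM_n$. Pull back along the multiplication
$\mathbb G_m\times\wG\to\wG$, where $\mathbb G_m$ is the group of scalars.
This shows that for $F\in\cM_n$, all coefficients of $F(z+_{\cF}y)$, as a
series in $y$, belong to $\cM_n$. So for $g\in\gr\cM_n$, all coefficients
of $g(z+y)$ belong to $\gr\cM_n$. If $g=\sum_{a\le d}g_a\theta^a$, the
highest coefficient is $g_d$. Subtracting $g_d\theta^d$ and repeating, we
get $\gr\cM_n=\bM[\theta]$.

Let $n$ be odd, let $f=[F]_s\in\bM$ with $F\in\cM_n$, and take $g$ as in
Lemma~\ref{lem:constraint}. The term $F|_{z=0}$ contributes nothing to the
positive powers of $y$ in $F(z+_{\cF}y)$. Hence the coefficients of the
positive powers of $y$ in $g(z+y)$ lie in $\gr\cM_n$. By
Lemma~\ref{lem:constraint}, the polynomial $g-\sum_j(\nabla_jf)z^{2^j}$ is
invariant under all translations $z\mapsto z+x_I$. It vanishes at $z=0$, so
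it has the form $\sum_{a\ge1}g_a\theta^a$. Remove these terms one at a time
as before. What remains is $\sum_j(\nabla_jf)z^{2^j}$, and the coefficient
of $y^{2^j}$ in its translate is $\nabla_jf$.
\end{proof}

For the rest of this section, let $n=2m+1$. For $0\le r\le m$, set
\[
  Y_r=\{f\in\bU_{n,r}:\nabla_jf=0\text{ for }j\ge r\}.
\]
Thus $Y_m=\bU_{n,m}$. For $r\ge1$ and $f\in Y_r$, put $f^\circ=f|_{v_r=0}$
and $\kappa f=\nabla_{r-1}f^\circ$.

\begin{lemma}\label{lem:kappa}
The following statements hold.
\begin{enumerate}
\item[(i)] The map $\kappa$ sends $Y_r^s$ to $Y_{r-1}^{s+1}$, and
$\kappa f=0$ if and only if $f^\circ\in Y_{r-1}$.
\item[(ii)] If $r=0$ or $s<m-r$, then $Y_r^s=R^{(2)}\otimes\Lambda_r^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the element $\kappa f$ is a symmetric polynomial, and
\eqref{eq:nabla-relations} over $\Lambda_{r-1}$ gives $\nabla_j\kappa f=0$
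for $j\ge r-1$. By \eqref{eq:nabla}, each remaining $\nabla_j\kappa f$
becomes a polynomial after multiplication by the Moore determinant of any
$r-1$ of the $x_i$. As $r-1<m$, these determinants have no common factor.
So $\kappa f\in Y_{r-1}$. The second assertion is immediate.

For (ii), it suffices to show that all $\nabla_jf$ vanish for
$f\in Y_r^s$, since then all $\partial_if$ vanish. This is clear if $r=0$.
Otherwise, regard $\phi(x_1),\ldots,\phi(x_m)$ as linear forms on
$\mathbb P^r$ over $\F(x_1,\ldots,x_m)$. Any $r+1$ of them are independent.
At a point where $r$ of them vanish, \eqref{eq:nabla} shows that
$\nabla_0f,\ldots,\nabla_{r-1}f$ vanish. There are $\binom mr$ such points,
and each product of $m-r$ distinct forms $\phi(x_i)$ is nonzero at exactly
one of them. The space of forms of degree $m-r$ has dimension $\binom mr$.
Hence no nonzero form of degree at most $m-r$ vanishes at all these points.
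Since $\nabla_jf$ has weight $s+1\le m-r$, it is zero.
\end{proof}

\section{A vanishing theorem for Milnor operations}
Let $V$ be an $\F$-vector space of dimension $2m$ with a nondegenerate
alternating form $b$, and put $S=\Sym(V^*)$. Let $\Fr$ be the Frobenius map
of $V\otimes\overline{\mathbb F}_2$. Define $\xi_j\in S$ by
$\xi_j(p)=b(p,\Fr^jp)$, so that $\xi_0=0$ and $\deg\xi_j=2^j+1$, and set
\[
  H_r=S/(\xi_1,\ldots,\xi_r)\qquad(0\le r\le m).
\]
The sequence $\xi_1,\ldots,\xi_m$ is regular, and restriction embeds $H_m$
in $\prod_L\Sym(L^*)$, where $L$ runs over the Lagrangian subspaces of $V$
\cite{Quillen}, \cite[\S1]{HaradaKono}. Indeed, at a common zero $p$, the
vectors $p,\ldots,\Fr^mp$ span an isotropic, hence Frobenius-stable,
subspace. Moreover, the differentials $b(-,\Fr^jp)$ are independent at the
generic point of each $L$.

For $0\ne e\in V$, let $\ell_e=b(e,-)$, let $s_e$ be the transvection
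$p\mapsto p+\ell_e(p)e$, and define
$\Delta_ea=(a+s_ea)/\ell_e$ for $a\in S$. Ideals stable under divided
differences are the subject of the theory of generalized invariants of Kac
and Peterson \cite{KacPeterson}. For the symplectic invariants of $H_m$,
which enter the next proof, compare \cite[\S5]{Minh}.

\begin{lemma}\label{lem:stable-ideal}
Let $\mathfrak a\subset S$ be a homogeneous ideal stable under every
$\Delta_e$. If $\mathfrak a$ contains an element of degree less than $2^m$
that is nonzero in $H_m$, then $\mathfrak a=S$.
\end{lemma}

\begin{proof}
Choose such a homogeneous element $a$ of least degree. Every $\Delta_ea$
vanishes in $H_m$. Since transvections generate $\Sp(V)$, the image of $a$
in $H_m$ is $\Sp(V)$-invariant. So $a|_L$ is a nonzero
$\operatorname{GL}(L)$-invariant for every Lagrangian $L$. Write
\[
  P_L(X)=\prod_{\lambda\in L^*}(X+\lambda)=\sum_{j=0}^md_j(L)X^{2^j}.
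\]
By Dickson's theorem, the invariants are generated by the $d_j(L)$ with
$j<m$, which have distinct degrees $2^m-2^j\ge2^{m-1}$. Hence either $a=1$,
or there is $j<m$ with $a|_L=d_j(L)$ for all $L$.

In the second case, choose an isotropic subspace $Z$ of dimension $m-1$.
It lies in three Lagrangians $L_i=Z\oplus\F e_i$, where $e_1+e_2+e_3=0$. If
$y$ is the coordinate along $e_i$, then
$P_{L_i}(X)=P_Z(X)^2+P_Z(y)P_Z(X)$. So the derivative of $a$ in the
direction $e_i$ restricts on $Z$ to $d_0(Z)d_j(Z)\ne0$, for each $i$. These
three derivatives have sum zero, a contradiction.
\end{proof}

Let $Q_i$ be the derivation of $S$ with $Q_i\lambda=\lambda^{2^{i+1}}$ for
$\lambda\in V^*$. These Milnor operations commute and have square zero, and
\begin{equation}\label{eq:Q-xi}
  Q_i\xi_j=\xi_{|i+1-j|}^{\,2^{\min(i+1,j)}}.
\end{equation}
Thus $Q_0,\ldots,Q_r$ act on $H_r$. For a graded module $X$ over the
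exterior algebra $\mathcal E$ on $Q_0,\ldots,Q_r$, let
$E_r^s(X)=\operatorname{Ext}^s_{\mathcal E}(\F,X)$ be the cohomology in
weight $s$ of $X\otimes\Lambda_r$ with the differential
$D=\sum_{i\le r}v_iQ_i$. Let $E_r^{s,+}(X)$ and $E_r^{s,-}(X)$ be the
summands coming from the even and the odd degrees of $X$.

For $1\le r\le m$, multiplication by $v_r$ gives the exact sequence
\begin{multline}\label{eq:les-v}
  E_r^{s-1,\pm}(H_r)\xrightarrow{v_r}E_r^{s,\pm}(H_r)\to
  E_{r-1}^{s,\pm}(H_r)\\
  \to E_r^{s,\mp}(H_r)\xrightarrow{v_r}E_r^{s+1,\mp}(H_r).
\end{multline}
By \eqref{eq:Q-xi}, multiplication by $\xi_r$ on $H_{r-1}$ commutes with
$Q_0,\ldots,Q_{r-1}$. This gives the exact sequence
\begin{equation}\label{eq:les-xi}
  E_{r-1}^{s,\pm}(H_{r-1})\to E_{r-1}^{s,\pm}(H_r)\to
  E_{r-1}^{s+1,\pm}(H_{r-1})\xrightarrow{\xi_r}E_{r-1}^{s+1,\mp}(H_{r-1}).
\end{equation}
A polynomial in $m$ variables is killed by $Q_0,\ldots,Q_{m-1}$ exactly
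when all its partial derivatives vanish. Hence
\[
  \cK:=\{F\in H_m: F|_L\text{ is a square for every Lagrangian }L\}
\]
equals both $E_{m-1}^0(H_m)$ and $E_m^0(H_m)$. It is concentrated in even
degrees.

The inductions below use the following notation. Given $e\ne0$, choose
$e'$ with $b(e,e')=1$, and put
\[
  V'=\langle e,e'\rangle^\perp,\qquad
  \ell=\ell_e,\qquad t=\ell_{e'},\qquad u=t^2+\ell t.
\]
A prime marks the objects attached to $V'$. The ring of $s_e$-invariants is
$S^e=S'[\ell,u]$. One has $S=S^e\oplus S^et$, and $\Delta_e$ extracts the
coefficient of $t$. The element $t^{2^j}+\ell^{2^j-1}t$ is invariant, and
its product with $\ell$ is $\xi_j-\xi_j'$. For
$C_r=S^e/(\xi_1,\ldots,\xi_r)$ we therefore get
\[
  H_r=C_r\oplus C_rt,\qquad C_r/(\ell)=H_r'[u],
\]
where $H_m'$ means $H_{m-1}'$. The $Q_i$ preserve $S^e$ and $\ell S^e$, and
they kill $u$ modulo $\ell$. If $r<m$, then $\ell,\xi_1,\ldots,\xi_r$ is a
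regular sequence in $S^e$, so $\ell$ is not a zero divisor in $C_r$.

\begin{proposition}\label{prop:vanishing}
One has $E_r^{s,-}(H_r)=0$ for $0\le r\le m$ and $s\ge m-r$.
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. For $r=0$, one has
$E_0^s(S)=\F v_0^s$ for $s\ge1$.

Let $0<r<m$ and fix $e\ne0$. Since $t^2=u+\ell t$, there is an exact
sequence of $\mathcal E$-modules
\[
  0\longrightarrow C_r\oplus C_rt^2\longrightarrow H_r
  \longrightarrow H_r'[u]\cdot t\longrightarrow0,
\]
where the $Q_i$ act on the last term through $H_r'$. Writing $E$ for $E_r$,
we obtain the exact sequence
\begin{multline*}
  E^{s-1,-}(H_r')[u]\,t\to E^{s,-}(C_r\oplus C_rt^2)\to E^{s,-}(H_r)\\
  \to E^{s,+}(H_r')[u]\,t\xrightarrow{\ d\ }E^{s+1,+}(C_r\oplus C_rt^2).
\end{multline*}
The first term vanishes by induction. We claim that $d$ is injective.
Reduction modulo $\ell$ maps $C_r\oplus C_rt^2$ to $H_r'[t^2]=H_r'[u]$, and
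it sends $d(ct)$ to $c\cdot Dt=c\,\phi(u)$. The leading coefficient of
$\phi$ is $v_r$. By induction and \eqref{eq:les-xi}, we have
$E_{r-1}^{s,-}(H_r')=0$. So $v_r$ is injective on $E^{s,+}(H_r')$ by
\eqref{eq:les-v}, and the claim follows. Thus
\begin{equation}\label{eq:induced}
  E^{s,-}(H_r)=E^{s,-}(C_r)\oplus E^{s,-}(C_r)\,t^2.
\end{equation}

Let $\mathfrak a$ be the ideal of all $a\in S$ such that $a^2$ kills
$E^{s,-}(H_r)$. If $a_0+a_1t\in\mathfrak a$ with $a_0,a_1\in S^e$, then
\eqref{eq:induced} shows that $a_1^2$ kills $E^{s,-}(C_r)$, and hence
$a_1\in\mathfrak a$. So $\mathfrak a$ is stable under every $\Delta_e$.

Choose linear forms $\lambda_0,\ldots,\lambda_r$ that are independent on
some Lagrangian, and let $\mu$ be their Moore determinant. Then
$\mu^2=Q_0\cdots Q_r(\lambda_0\cdots\lambda_r)$. Hence multiplication by
$\mu^2$ on $H_r$ factors through the module $H_r\otimes\mathcal E$, which
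is free and therefore injective. As $s\ge1$, we get $\mu\in\mathfrak a$.
Since $\deg\mu=2^{r+1}-1<2^m$, Lemma~\ref{lem:stable-ideal} gives
$1\in\mathfrak a$, as required.

Finally, let $r=m$. The group $E_{m-1}^{s,-}(H_m)$ vanishes for $s=0$
because $\cK$ is even. For $s\ge1$ it vanishes by \eqref{eq:les-xi} and the
case $r=m-1$. Now use \eqref{eq:les-v} and induction on $s$.
\end{proof}

\begin{lemma}\label{lem:K}
Let $m\ge1$ and $e\ne0$.
\begin{enumerate}
\item[(i)] There is $\pi\in\cK$ such that the elements of $\cK$ killed by
$\ell$ form $\pi\cdot\cK'[t^2]$. One has $\pi|_L=0$ if $e\notin L$, and
$\pi|_L=\prod_{\lambda\in L^*,\,\lambda(e)=1}\lambda^2$ if $e\in L$.
\item[(ii)] One has $(1+s_e)\cK\subset\ell^2\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only $Q_0,\ldots,Q_{m-1}$ are used here. Since $\xi_m$ vanishes in
$C_{m-1}/(\ell)$, we can write $\xi_m=\ell\pi$ in $C_{m-1}$, with
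$\deg\pi=2^m$. Neither $\ell$ nor $\pi$ is a zero divisor in $C_{m-1}$. So
the annihilators of $\ell$ in $C_m$ and in $H_m$ are
\begin{equation}\label{eq:annihilators}
  \pi C_m\simeq H_{m-1}'[u],\qquad \pi H_m\simeq H_{m-1}'[t].
\end{equation}
In $C_{m-1}$, the relation $Q_i\xi_m=0$ gives
$Q_i\pi=\ell^{2^{i+1}-1}\pi$. This vanishes in $C_m$. Hence $\pi\in\cK$ and
the isomorphisms \eqref{eq:annihilators} commute with the $Q_i$, which
proves the first assertion of (i).

If $e\notin L$, then $\ell|_L\ne0$, so $\pi|_L=0$. If $e\in L$, then
$\pi|_L\ne0$, because $\ell$ kills the nonzero elements of $H_m$ supported
on $L$. Each of the $2^{m-1}$ hyperplanes of $L$ not containing $e$ lies in
a Lagrangian not containing $e$. So the square $\pi|_L$ vanishes on all of
them, and its degree forces the stated formula.

For (ii), write a homogeneous $F\in\cK$ as $F_0+F_1t$ with
$F_0,F_1\in C_m$. The coefficient of $t$ in $Q_iF=0$ gives
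$Q_iF_1=\ell^{2^{i+1}-1}F_1$. So the reduction of $F_1$ in $H_{m-1}'[u]$ is
a cocycle of odd degree, and it vanishes. Write $F_1=\ell F_2$ with
$F_2\in C_m$. Then $\ell\,Q_iF_2=0$, so $DF_2$ defines a class in
$E_{m-1}^{1,-}(\pi C_m)$. This group is zero by \eqref{eq:annihilators} and
Proposition~\ref{prop:vanishing} for $V'$. After changing $F_2$ by an
element of $\pi C_m$, we have $F_2\in\cK$. Finally,
$F+s_eF=\ell F_1=\ell^2F_2$.
\end{proof}

\section{Construction of algebraic classes}
Let $n=2m+1$. Realize $\wG$ as the special Clifford group of the split form
$\langle1,-1,1,\ldots,-1,1\rangle$ over $\Q$, with orthogonal basis
$\epsilon_1,\ldots,\epsilon_n$. Let $V$ be the group of diagonal matrices
in the special orthogonal group, identified with the group of even subsets
of $\{1,\ldots,n\}$. Its preimage $\wV\subset\wG$ is generated by
$\mathbb G_m$ and the extraspecial group of signed even products of the
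$\epsilon_i$. Commutators define the nondegenerate form
$b(e,e')=|e\cap e'|\bmod2$, so Section~4 applies, with
$S=\F[t_1,\ldots,t_n]/(t_1+\cdots+t_n)$. This ring is free over its subring
$S_0=\F[w_2,\ldots,w_n]$, where the Stiefel--Whitney classes $w_j$ are the
elementary symmetric polynomials in the $t_i$. The polar form of $w_2$ is
$b$, so $\xi_{j+1}=Q_jw_2\in S_0$.

Over $\mathbb C$, each Lagrangian $L$ lifts to a subgroup of $\wV$, and all
lifts are conjugate. Let $\cl$ be the cycle map to mod-two cohomology, and
define
\[
  \chi:\Ch(B\wV)\longrightarrow\prod_L\Sym(L^*),
  \qquad\chi(\alpha)=\bigl(\cl(\alpha)|_L\bigr)_L.
\]
Every component of $\chi(\alpha)$ is a square. Let $\cA$ be the image of
$\chi$.

By Harada and Kono \cite{HaradaKono}, the ring
$H^*(B\!\Spin^c(n);\F)$ is generated by the $w_j$ and the top Chern class
$\theta$ of the spin representation. For $\alpha\in\Ch(B\wG)$, we may thus
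write
\begin{equation}\label{eq:F-alpha}
  \cl(\alpha)\equiv F_\alpha\pmod\theta,\qquad F_\alpha\in S_0.
\end{equation}
The spin representation restricts to the regular representation of a lift
of $L$, so $\theta|_L=0$ and $\chi(\alpha)=F_\alpha$. The variety $\wG/\wV$
parametrizes ordered orthogonal decompositions into lines, and it is open
in the variety of complete flags. Hence $\Ch(B\wV)$ is generated over
$\Ch(B\wG)$ by first Chern classes of characters of $V$. It follows that
\begin{equation}\label{eq:A-span}
  \cA=\operatorname{span}\{a^2F_\alpha:a\in S,\ \alpha\in\Ch(B\wG)\}
  \subset\cK.
\end{equation}

\begin{proposition}\label{prop:algebraic}
One has $\cA=\cK$.
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. First we show that
\begin{equation}\label{eq:A-divided}
  (1+s_e)\cA\subset\ell_e^2\cA\qquad(e\ne0).
\end{equation}
If $|e|=2$, then $s_e$ is a transposition, and \eqref{eq:A-divided} follows
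from \eqref{eq:A-span}. Squaring in the extraspecial group defines a
quadratic form on $V$ with polar form $b$. Its isometries lift to
automorphisms of that group, hence to automorphisms of $\wV$ over $\Q$, so
they preserve $\cA$. The form takes different values at $\{1,2\}$ and
$\{1,3\}$. By Witt's theorem, every $e\ne0$ is conjugate to one of these
vectors, and \eqref{eq:A-divided} follows. In particular, $\cA$ is stable
under $\Sp(V)$.

Next we show that
\begin{equation}\label{eq:A-transfer}
  F\in\cK,\quad\ell_eF=0\quad\Longrightarrow\quad F\in\cA.
\end{equation}
By symplectic symmetry, we may take $e=\{n-1,n\}$, with $V'$ the group of
even subsets of $\{1,\ldots,n-2\}$. The element
$\epsilon=\epsilon_{n-1}\epsilon_n$ has square $1$, and the preimage of
$e^\perp$ is the subgroup $\wV'\times\langle\epsilon\rangle$ of index two.
Let $c$ be the top Chern class of the tensor product of the spin
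representation of $\wV'$ with the sign character of
$\langle\epsilon\rangle$. For $\alpha'\in\Ch(B\wV')$, let $\alpha$ be the
transfer of $c\alpha'$ to $\wV$. We compute $\chi(\alpha)$ by the double
coset formula. If $e\notin L$, the component at $L$ is a transfer from a
proper subgroup of an elementary abelian group, so it is zero. If
$L=L'\oplus\F e$, there are two terms, coming from the lifts
$L'\times\langle\pm\epsilon\rangle$. On these lifts, $\cl(c)$ restricts to
$\pi|_L$ and to $0$, respectively. Thus $\chi(\alpha)=\pi\chi'(\alpha')$.
By induction, $\pi\cK'[t^2]\subset\cA$, which is \eqref{eq:A-transfer} by
Lemma~\ref{lem:K}(i).

For each Lagrangian $L$, the ring $\cA$ contains the family $\omega_L$
equal to $d_0(L)^2$ on $L$ and to zero elsewhere. Indeed,
$\omega_{L'\oplus\F e}=\pi\omega_{L'}$, so this follows by induction and
symplectic symmetry.

Suppose now that $F\in\cK\setminus\cA$ is homogeneous of least degree, and
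put $\mathfrak a=\{a\in S:a^2F\in\cA\}$. Fix $e\ne0$. By
Lemma~\ref{lem:K}(ii) and minimality, $F+s_eF=\ell_e^2F_1$ with
$F_1\in\cA$. For $a\in\mathfrak a$, formula \eqref{eq:A-divided} gives
$F_2\in\cA$ with
\[
  \ell_e^2F_2=(1+s_e)(a^2F)
  =\ell_e^2\bigl((\Delta_ea)^2F+(s_ea)^2F_1\bigr).
\]
Since $H_m$ is reduced, \eqref{eq:A-transfer} shows that
$(\Delta_ea)^2F\in\cA$. So $\mathfrak a$ is stable under every $\Delta_e$.
Let $\mu$ be the Moore determinant of $m$ linear forms that are independent
on some Lagrangian. Each $\mu|_L$ is $0$ or $d_0(L)$, and each $F|_L$ is a
square. Hence $\mu^2F=\sum_La_L^2\omega_L$ for suitable $a_L\in S$, and
$\mu\in\mathfrak a$. As $\deg\mu=2^m-1$, Lemma~\ref{lem:stable-ideal} gives
$F\in\cA$, a contradiction.
\end{proof}

We now return to the torus, with $\bM$ and $\kappa$ as in Section~3 and
$N\ge m$.

\begin{proposition}\label{prop:existence}
The following map is surjective:
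\[
  \psi:\bM^0\longrightarrow\bigoplus_{r=0}^m\Lambda_r^{m-r},
  \qquad
  \psi(f)=\bigl((\kappa^{m-r}f)|_{x=0}\bigr)_r.
\]
\end{proposition}

\begin{proof}
The sequences \eqref{eq:les-v} and \eqref{eq:les-xi} provide maps
\[
  E_r^{m-r,+}(H_r)\longrightarrow E_{r-1}^{m-r,+}(H_r)
  \longrightarrow E_{r-1}^{m-r+1,+}(H_{r-1})\qquad(1\le r\le m).
\]
Both are surjective by Proposition~\ref{prop:vanishing}. Starting from
$F=F_m\in\cK$, they define successive images $F_r\in E_r^{m-r,+}(H_r)$. On
representatives in $S\otimes\Lambda_r$, this means that
\begin{equation}\label{eq:chain}
  DF_r\equiv\xi_rF_{r-1}\pmod{v_r,\xi_1,\ldots,\xi_{r-1}}.
\end{equation}
Evaluation at the origin of $V$ defines
$\Psi(F)=(F_r(0))_r\in\bigoplus_r\Lambda_r^{m-r}$. Given
$c\in\Lambda_r^{m-r}$, we can choose $F$ so that $F_r$ is the class of the
constant $c$, and then $F_i=0$ for $i<r$. Hence $\Psi$ is surjective.
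Moreover, $\Psi(a^2F)=a(0)\Psi(F)$ for $a\in S$. By \eqref{eq:A-span} and
Proposition~\ref{prop:algebraic}, every value of $\Psi$ therefore has the
form $\Psi(F_\alpha)$ with $\alpha\in\Ch(B\wG)$.

Take $F=F_\alpha$. As $S$ is free over $S_0$, all $F_r$ can be chosen in
$S_0\otimes\Lambda_r$, with \eqref{eq:chain} holding there. For
$1\le i\le m$, put $\ell_i=t_{2i-1}+t_{2i}$ and $u_i=t_{2i-1}t_{2i}$. Then
$S_0\subset\F[\ell_1,\ldots,\ell_m,u_1,\ldots,u_m]$, and restriction to
$\wT$ is the substitution $\ell_i=0$, $u_i=x_i$. Let $f_r$ be the
restriction of $F_r$. Modulo $(\ell_1,\ldots,\ell_m)^2$, one has
\[
  Q_j\ell_i\equiv0,\qquad Q_ju_i\equiv u_i^{2^j}\ell_i,\qquad
  \xi_{j+1}=Q_jw_2\equiv\sum_iu_i^{2^j}\ell_i.
\]
Comparing the coefficients of $\ell_i$ in \eqref{eq:chain} with
\eqref{eq:nabla}, we get $f_{r-1}=\nabla_{r-1}(f_r|_{v_r=0})$. By
\eqref{eq:F-alpha}, $f_m$ is the constant term of $\alpha|_{\wT}$ as a
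polynomial in $\theta$, so $f_m\in\bM^0$ by Lemma~\ref{lem:translation}.
Thus $f_r=\kappa^{m-r}f_m$ and $\psi(f_m)=\Psi(F_\alpha)$.
\end{proof}

\section{The graded image}
By Lemmas~\ref{lem:constraint} and~\ref{lem:translation},
Theorem~\ref{thm:graded} amounts to the equality $\bM=\bU_{n,N}$.

\begin{proof}[Proof of Theorem~\ref{thm:graded} for $n=2m+1$]
Let $M_m\subset Y_m$ be the image of $\bM$ under the substitution $v_j=0$
for $j>m$, and put $M_{r-1}=\kappa M_r$. Each $M_r$ is an
$R^{(2)}\otimes\Lambda_r$-submodule of $Y_r$. It is stable under all
$\nabla_j$, by Lemma~\ref{lem:translation} and
\eqref{eq:nabla-relations}. We prove that
\begin{equation}\label{eq:M-equals-Y}
  M_r^s=Y_r^s\qquad(s\ge m-r)
\end{equation}
by induction on $r$ and then on $s$. For $r=0$, put $Y_{-1}=0$ and
$\kappa=0$.

First let $s=m-r$. If $r\ge1$ and $f\in Y_r^s$ has $\kappa f=0$, then
$f^\circ\in Y_{r-1}^s=R^{(2)}\otimes\Lambda_{r-1}^s$ by
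Lemma~\ref{lem:kappa}. Moreover, $f-f^\circ\in v_rY_r^{s-1}$, so the same
lemma gives $f\in R^{(2)}\otimes\Lambda_r^s$. Together with the induction
hypothesis, this yields an exact sequence
\begin{equation}\label{eq:odd-sequence}
  0\longrightarrow R^{(2)}\otimes\Lambda_r^{m-r}\longrightarrow Y_r^{m-r}
  \xrightarrow{\ \kappa\ }Y_{r-1}^{m-r+1}\longrightarrow0.
\end{equation}
Hence $Y_r^{m-r}$ is a free $R^{(2)}$-module whose rank is the dimension of
$\bigoplus_{i\le r}\Lambda_i^{m-i}$. The map
$f\mapsto((\kappa^{r-i}f)|_{x=0})_{i\le r}$ to this space factors through
$Y_r^{m-r}\otimes_{R^{(2)}}\F$. By Proposition~\ref{prop:existence}, it is
already surjective on $M_r^{m-r}$. Comparing dimensions and applying the
graded Nakayama lemma, we get \eqref{eq:M-equals-Y} for $s=m-r$.

Now let $s>m-r$. If $r=0$, then $Y_0^s=v_0Y_0^{s-1}$. Suppose that $r\ge1$
and $f\in Y_r^s$. Since $\kappa f\in Y_{r-1}^{s+1}=\kappa M_r^s$, we may
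assume that $\kappa f=0$. Then $f^\circ\in Y_{r-1}^s=\kappa M_r^{s-1}$, so
$f^\circ=(\nabla_{r-1}g)^\circ$ with $g\in M_r^{s-1}$. Here
$\nabla_{r-1}g\in M_r^s$, and
$f-\nabla_{r-1}g\in v_rY_r^{s-1}=v_rM_r^{s-1}$. This proves
\eqref{eq:M-equals-Y}.

In particular, $M_m=\bU_{n,m}$. For $r>m$, the kernel of the map
$\bU_{n,r}\to\bU_{n,r-1}$ is $v_r\bU_{n,r}$. Induction on $r$ and on the
weight now shows that
\begin{equation}\label{eq:truncation}
  \bM\longrightarrow\bU_{n,r}\ \text{ is surjective for }m\le r\le N.
\end{equation}
The case $r=N$ is the theorem.
\end{proof}

For even $n$, we divide projective space into a quadric and its complement,
as in the stratification method of \cite{MolinaVistoli}. The theorem is
clear for the torus $\Gamma^+(2)$. Let $n=2m\ge4$ and $N\ge m$, and assume
the theorem for $n-2$.

Let $\mathbb P$ be the projective space of the vector representation, and
let $h=c_1(\mathcal O(1))$. Every $\wG$-equivariant cobordism class on
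$\mathbb P$ gives an element of $\cM_n[h]_{<n}$, the group of polynomials
in $h$ of degree less than $n$. We use two constructions. They are given for
cobordism classes and extend to the closures by compactness.

The stabilizer of an isotropic line has Levi subgroup
$\Gamma^+(n-2)\times\mathbb G_m$. Choose the line at which $h$ restricts to
$x_m$. The normal bundle of the quadric is $\mathcal O(2)$. So push-forward
from the quadric assigns to each $a\in\cM_{n-2}[x_m]$ an element
$\gamma_a\in\cM_n[h]_{<n}$ with
\begin{equation}\label{eq:closed}
  \gamma_a(x_m)=[2](x_m)\,a.
\end{equation}

The stabilizer of a nonisotropic line in the last hyperbolic plane is
$\Gamma^+(n-1)\times\mu_2$. Here $\mu_2$ is the central subgroup on which
$z$ is trivial and all $x_i$ are nontrivial. This stabilizer meets $\wT$ in
the kernel of the character $2x_m$. Regard $\cM_{n-1}$ as a subring of
$\cP$ by using the variables $z$ and $y_i=x_i-_{\cF}x_m$ for $i<m$.
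Restriction to the complement of the quadric is surjective. So for each
$F'\in\cM_{n-1}[x_m]$, there is $\gamma\in\cM_n[h]_{<n}$ with
\begin{equation}\label{eq:open}
  \gamma(x_m)\equiv F'\pmod{[2](x_m)}.
\end{equation}

\begin{lemma}\label{lem:quadric}
Let $g\in\bU_{n,N}^s[\theta][h]_{<n}$ be homogeneous, and suppose that
$\phi(x_m)$ divides $g(x_m)$. Then $g=[\gamma]_s$ for some
$\gamma\in\cM_n[h]_{<n}$ with coefficients in $\n^s$ such that $[2](x_m)$
divides $\gamma(x_m)$.
\end{lemma}

\begin{proof}
A polynomial $g$ of degree less than $2m$ with symmetric coefficients is
determined by $g(x_m)$ and $g_h(x_m)$, where $g_h=dg/dh$. Indeed, if both
vanish, then all $x_i$ are double roots. For $\gamma\in\cM_n[h]_{<n}$, put
\[
  \gamma^\sharp=\frac{\gamma(x_m)-\gamma(\bar x_m)}{x_m-\bar x_m}.
\]
If $\gamma$ has class $g$ in some weight, then $\gamma(x_m)$ and
$\gamma^\sharp$ have classes $g(x_m)$ and $g_h(x_m)$. Hence $\gamma$ has
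coefficients in $\n^s$ whenever $\gamma(x_m),\gamma^\sharp\in\n^s$. Let
$\sigma=\sigma_{\{1,m\}}$ and $\eta=[2](x_m)/(x_m-\bar x_m)$, so that
$\eta\equiv1$ modulo $\n$. Applying $\sigma$ to \eqref{eq:closed} gives
\begin{equation}\label{eq:sharp}
  \gamma_a^\sharp=\eta a+\sigma(\eta a).
\end{equation}

Let $\theta'$ be the class $\theta$ for $n-2$, and let $\Pi$ be the product
of the $x_I$ over the admissible $I$ containing $m$. Then
$\sigma\theta'=\theta'+\Pi$ and $\theta=\theta'(\theta'+\Pi)$. Also,
$\sigma\theta'$ is the top Chern class of the other half-spin
representation of $\Gamma^+(n-2)$, twisted by $x_m$. So
$\Pi\in U_{n-2}[x_m]$. By induction, the ring
$\mathbf B=\bU_{n-2,N}[x_m][\theta]$ and the element $\theta'$ lie in
$(\gr\cM_{n-2})[x_m]$. The elements of $\mathbf B$ are $\sigma$-invariant.

The quotient $g(x_m)/\phi(x_m)$ lies in $\mathbf B$, and it is zero if
$s=0$. For $s>0$, lift it to $a\in\cM_{n-2}[x_m]\cap\n^{s-1}$. By
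\eqref{eq:closed} and \eqref{eq:sharp}, $\gamma_a$ has coefficients in
$\n^s$, and its class takes the value $g(x_m)$ at $x_m$. This class lies in
$\bU_{n,N}[\theta][h]$ by Lemma~\ref{lem:constraint}. Subtracting it, we
may assume that $g(x_m)=0$.

Differentiate the identity $g(x_m)=0$, treating $\theta$ as a constant. We
get $(\partial_ig)(x_m)=0$ for $i<m$ and $(\partial_mg)(x_m)=g_h(x_m)$. For
admissible $I\ni m$, the condition defining $\bU_{n,N}$ now shows that
$x_I$ divides $\phi(x_m)g_h(x_m)$. Hence $g_h(x_m)=\Pi c$ for a polynomial
$c$. For admissible $I\not\ni m$, the derivation $\delta_I$ kills
$g_h(x_m)$ and $\Pi$ modulo $x_I$, while $\Pi\not\equiv0$. Therefore
$c\in\mathbf B$. Lift $c\theta'$ to $a\in\cM_{n-2}[x_m]\cap\n^s$. Then
$\gamma_a(x_m)\in\n^{s+1}$, and \eqref{eq:sharp} gives
$[\gamma_a^\sharp]_s=c(\theta'+\sigma\theta')=g_h(x_m)$. Thus
$[\gamma_a]_s=g$.
\end{proof}

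\begin{proof}[Proof of Theorem~\ref{thm:graded} for $n=2m$]
Let $f\in\bU_{n,N}^s$ be homogeneous. Express it in the variables
$y_i=x_i+x_m$, for $i<m$, and $x_m$. Let $R'$ be the ring of symmetric
polynomials in the $y_i$, and let
\[
  \delta':R'\otimes\Lambda_N\longrightarrow
  \bigoplus_{J\subset\{1,\ldots,m-1\}}
  \F[y_1,\ldots,y_{m-1}]/(y_J)\otimes\Lambda_N
\]
be the map with components $\sum_{i\in J}\phi(y_i)\,\partial/\partial y_i$.
Its kernel is $\bU_{n-1,N}$. One has $y_J=x_I$, where $I$ is whichever of
$J$ and $J\cup\{m\}$ is even. Also $\phi(x_i)=\phi(y_i)+\phi(x_m)$. Hence
$\delta'f$ is divisible by $\phi(x_m)$.

Multiplication by $v_N$ is injective on the cokernel $Z$ of $\delta'$.
Indeed, suppose that $v_N$ divides $\delta'g$. Then
$g|_{v_N=0}\in\bU_{n-1,N-1}$, and this element lifts to $\bU_{n-1,N}$ by
\eqref{eq:truncation}. Subtracting the lift makes $g$ divisible by $v_N$
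without changing $\delta'g$. It follows that $\phi(x_m)$, whose leading
coefficient is $v_N$, is injective on $Z[x_m]$. Consequently, $f$ is
congruent modulo $\phi(x_m)$ to some $f'\in\bU_{n-1,N}^s[x_m]$.

By the odd case, $f'=[F']_s$ with $F'\in\cM_{n-1}[x_m]$. Choose a
homogeneous $\gamma$ satisfying \eqref{eq:open}. If $\gamma$ has
coefficients in $\n^{s'}$ with $s'<s$, then $\phi(x_m)$ divides the value
of $[\gamma]_{s'}$ at $x_m$. Lemma~\ref{lem:quadric} lets us remove this
class while preserving \eqref{eq:open}. We may thus assume that $\gamma$
has coefficients in $\n^s$. Then Lemma~\ref{lem:quadric} applies to
$f-[\gamma]_s$. So the constant polynomial $f$ lies in $(\gr\cM_n)[h]$, and
$f\in\gr\cM_n$.
\end{proof}

In weight zero, the last two proofs give an exact sequence of
$R^{(2)}$-modules
\begin{equation}\label{eq:even-sequence}
  0\longrightarrow U_{n-2}[x_m]\longrightarrow U_n[h]_{<n}
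  \xrightarrow{\,h\mapsto x_m\,}U_{n-1}[x_m]\longrightarrow0,
\end{equation}
where $U_{n-1}$ is taken in the variables $y_i$. The first map sends $c$ to
the polynomial $g$ with $g(x_m)=0$ and $g_h(x_m)=\Pi c$, so it raises degree
by $2^{m-2}+1$. The second is surjective by \eqref{eq:open}. In both cases,
one takes the constant term with respect to $\theta$ of the class
constructed above.

\section{The characteristic images}
Let $k$ again be arbitrary. The groups and tori are defined over $\Z$.
Specialization of Chow groups \cite[\S20.3]{Fulton} and extension of scalars
commute with restriction to the torus. Hence
\begin{equation}\label{eq:specialization}
  \im\widetilde\Phi_{n,\Q}\subset\im\widetilde\Phi_{n,k}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:modtwo}]
Over $\Q$, the image is $U_n[\theta]$ by Theorem~\ref{thm:graded} and
\eqref{eq:weight-zero}. In view of \eqref{eq:specialization}, only the
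upper bound is needed over $k$. We use Karpenko's Steenrod obstruction
\cite{KarpenkoClassifying}, with the operations of \cite{Brosnan,Primozic}.

The first paragraph of the proof of Lemma~\ref{lem:translation} applies to
Chow rings over $k$. So it suffices to consider a homogeneous $f\in R$ in
the image. Its total Steenrod operation $f(x_1+x_1^2,\ldots,x_m+x_m^2)$ is
also in the image, and is therefore the reduction of an integral invariant.
Lemma~\ref{lem:constraint} with $N=s=0$ gives
\[
  \sum_{i\in I}x_i\cdot(\partial_if)(x_1+x_1^2,\ldots,x_m+x_m^2)
  \equiv0\pmod{x_I}
\]
for admissible $I$. Apply the substitution $x_i\mapsto\sum_{j\ge0}x_i^{2^j}$
of power series. It is inverse to $x_i\mapsto x_i+x_i^2$ and preserves the
ideal $(x_I)$. Separating degrees, we find that $x_I$ divides
$\sum_{i\in I}x_i^{2^j}\partial_if$ for every $j$. By
\eqref{eq:weight-zero}, $f\in U_n$.

For odd $n$, the sequences \eqref{eq:odd-sequence} show that $U_n=Y_m^0$ is
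free. It has one basis element $f$ for each $r$ and each monomial
$v_{a_1}\cdots v_{a_{m-r}}\in\Lambda_r^{m-r}$, with $\kappa^{m-r}f$ equal to
that monomial. There are $\sum_r\binom mr=2^m$ of these. Since
$\kappa^{m-r}$ lowers degree by $2^m-2^r$ and $\deg v_a=1-2^a$, the formula
for $\beta_n$ follows. For even $n\ge4$, the outer terms of
\eqref{eq:even-sequence} are free over $R^{(2)}$ by induction. Hence so are
the middle term and its graded summand $U_n$. Comparison of Hilbert series
gives the recursion for $\beta_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Let $N\ge m$. By Lemma~\ref{lem:constraint} and Theorem~\ref{thm:graded},
every homogeneous element of $\cP^W\cap\n^s$ is congruent modulo $\n^{s+1}$
to an element of $\cM_n$. As $\cM_n$ is closed, successive approximation
gives
\begin{equation}\label{eq:M-equals-invariants}
  \cM_n=\cP^W.
\end{equation}

First let $k=\Q$. The inclusions $\subset$ hold because cobordism maps onto
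the Chow ring. Conversely, if $f$ lifts to $\Omega(B\wT)^W$, then
\eqref{eq:M-equals-invariants} gives
$f\in\im\widetilde\Phi_n\otimes\Z_2$. The cokernel of $\widetilde\Phi_n$ is
killed by a power of $2$, so $f\in\im\widetilde\Phi_n$.

For the spin group, take $N=m+1$, and let $\nu\in\cP^W$ be the first Chern
class of the character $2z-c_1$. The ring $\Omega(BT)$ maps equivariantly to
$\cP/(\nu)$. By \eqref{eq:restriction}, the same argument applies once we
know that $\cP^W\to(\cP/(\nu))^W$ is surjective. Equivalently, we must show
that $\nu$ acts injectively on $\mathcal H=H^1(W,\cP)$.

The map $\cP^W\to(\cP/(v_N))^W$ is surjective, by
\eqref{eq:M-equals-invariants} for $N-1$ and compactness. So $v_N$ acts
injectively on $\mathcal H$. The ring $\cP$ is finite over the closed
$\Z_2[[v_1,\ldots,v_N]]$-subalgebra generated by $\Theta$ and the Chern
classes of the vector representation. Hence $\cP^W$ is Noetherian and
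$\mathcal H$ is a finite $\cP^W$-module. By flatness, the associated primes
of $\mathcal H[[y]]$ over $\cP^W[[y]]$ are the ideals $\mathfrak p[[y]]$
with $\mathfrak p$ associated to $\mathcal H$. None of them contains
$\nu+_{\cF}[2](y)$. Otherwise $\nu\in\mathfrak p$ and $[2](y)\equiv0$
modulo $\mathfrak p$, which would force $v_N\in\mathfrak p$. Thus
$\nu+_{\cF}[2](y)$ acts injectively on $\mathcal H[[y]]$.

The equivariant substitution $z\mapsto z+_{\cF}y$ sends $\nu$ to
$\nu+_{\cF}[2](y)$. It induces a map $\mathcal H\to\mathcal H[[y]]$, which
is injective because setting $y=0$ splits it. So $\nu$ acts injectively on
$\mathcal H$, and the theorem holds over $\Q$.

For any $k$, the inclusions $\supset$ now follow from
\eqref{eq:specialization} and \eqref{eq:restriction}. It remains to see
that \eqref{eq:specialization} is an equality when the exponential
characteristic $p$ of $k$ is odd. By the Hopkins--Morel--Hoyois theorem
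\cite[\S\S7--8]{Hoyois}, the oriented theory
$\operatorname{MGL}^{2*,*}[1/p]$ on smooth $k$-varieties has coefficient
ring $\mathbb L[1/p]$ and maps onto $\CH[1/p]$. Apply this to the
approximations of $B\wG$. Every homogeneous
$f\in\im\widetilde\Phi_{n,k}$ then lifts to a $W$-invariant of
$\cP/(z,x_1,\ldots,x_m)^j$ for every $j$. By compactness it lifts to
$\cP^W$, and so $f\in\im\widetilde\Phi_{n,\Q}$ as above.
\end{proof}

Only a finite part of the invariance condition matters.

\begin{proposition}\label{prop:finite}
Let $\operatorname{char}k\ne2$, let $2^\tau$ be the torsion index of $\wG$,
and take $N=m$. An element $f\in\CH^d(B\wT)^W$ belongs to
$\im\widetilde\Phi_n$ if and only if its reduction modulo $2^{\tau+1}$
lifts to a $W$-invariant element of degree $d$ in $\cP/\n^{\tau+1}$. The
component of degree $d$ of this ring is a finite group.
\end{proposition}

\begin{proof}
Necessity follows from Theorem~\ref{thm:integral}. Conversely, represent
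the lift by a homogeneous $F\in\cP$. Apply Lemma~\ref{lem:constraint} and
Theorem~\ref{thm:graded} for $s=0,\ldots,\tau-1$. This shows that $F$ is
congruent modulo $\n^\tau$ to an element of $\cM_n$. Setting
$v_1=\cdots=v_N=0$, we find that $f$ lies in
$\bigl(\im\widetilde\Phi_n+2^\tau\CH(B\wT)^W\bigr)\otimes\Z_2$. Since
$2^\tau$ kills the cokernel of $\widetilde\Phi_n$, it follows that
$f\in\im\widetilde\Phi_n$. The last assertion holds because only finitely
many monomials in $2,v_1,\ldots,v_N$ survive modulo $\n^{\tau+1}$.
\end{proof}

\end{document}
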